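# A short proof of the optimal moment bounds in exponential last-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central moment bounds of Emrah, Georgiou and Ortmann for exponential last-passage percolation, including their left-tail bound with exponent 3/2. The proof uses Rains' identity, which we derive from memorylessness, and two deterministic facts: two particular paths must cross, and a maximum of convex functions is convex. The constants are absolute and explicit, and there is no restriction on the aspect ratio.

## 1. The result

Place independent Exp(1) weights on $\{1,\dots,m\}\times\{1,\dots,n\}$, where Exp($r$) is the exponential law of rate $r$. The *last-passage time* between two sites is the largest total weight of an up-right lattice path joining them, endpoints included. Let $G$ be the last-passage time from $(1,1)$ to $(m,n)$. Put

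$$
N=m+n,\quad \gamma=(\sqrt m+\sqrt n)^2,\quad \zeta=\frac{\sqrt m}{\sqrt m+\sqrt n},\quad \kappa=\zeta(1-\zeta)=\frac{\sqrt{mn}}{\gamma},\quad \sigma=\Big(\frac\gamma\kappa\Big)^{1/3}.
$$

**Theorem 1.** *For all $m,n\ge1$, $y>0$ and $p\ge1$,*

$$\mathbb P\big(G\ge\gamma+\sigma y^{2/3}+2y\big)\le e^{-y/3},\tag{a}$$

$$\mathbb P\big(G\le\gamma-200\,\sigma y^{2/3}\big)\le 15\,e^{-y/3},\tag{b}$$

$$\big(\mathbb E|G-\gamma|^p\big)^{1/p}\le 1100\,\sigma p^{2/3}+24p.\tag{c}$$

In the cone $m\ge\delta n$, $n\ge\delta m$ we have $\gamma\le2N$ and $\sqrt{mn}\ge\sqrt\delta\,N/2$, so

$$\kappa\ge\sqrt\delta/4,\qquad \sigma\le2\delta^{-1/6}N^{1/3}.\tag{1}$$

Hence (c) gives the main theorem of Emrah, Georgiou and Ortmann [EGO, Theorem 2.1]: throughout the cone and for all $p\ge1$,

$$\mathbb E|G-\gamma|^p\le C^p\,p^{2p/3}\max\{p,N\}^{p/3},\qquad C=2200\,\delta^{-1/6}+24 .$$

Likewise (b), with $200\sigma y^{2/3}=sN^{1/3}$, gives their left-tail bound [EGO, Theorem 2.3]:

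$$\mathbb P(G\le\gamma-sN^{1/3})\le e^{-c(\delta)s^{3/2}}\qquad\text{for } s\ge s_0(\delta).$$

### Previous proofs

The right tail goes back to Seppäläinen [S] and Johansson [J]. Emrah, Janjigian and Seppäläinen [EJS1] deduced it quickly from an identity of Rains [R]. The difficulty is the left tail, for which there are two main approaches.

*Random matrices.* Through the RSK correspondence, $G$ has the law of the top eigenvalue of the Laguerre unitary ensemble [J]. Ledoux and Rider [LR, Theorem 2] use the bidiagonal model of this ensemble [DE] to bound the left tail for all aspect ratios. They obtain the optimal exponent 3, which is stronger than (b). Alternatively, exponent 3/2 follows from the determinantal structure by Widom's trick [W], together with kernel asymptotics [BFP] or moment recurrences [L].

*Coupling.* The proof in [EGO] refines the method of Cator and Groeneboom [CG] and Balázs, Cator and Seppäläinen [BCS]. Landon and Sosoe [LS] use the same scheme for a polymer. It compares $G$ with a model with boundary weights by controlling where geodesics leave the boundary. In addition to Rains' identity, it uses two exit-point estimates imported from [EJS2], a reversed stationary process, a comparison of increments with a random walk through coalescence of geodesics, and a maximal inequality.

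One can also obtain a left-tail bound by inserting the first-moment bound of [BCS] into the convexity inequality of [PV]. That route starts from the cube-root theorem and from Ehrhard's inequality.

### What is new

The contribution is the proof of (b). Add one row of weights to the south of the rectangle, one column to the east, or both, and call the resulting passage times $G^S$, $G^E$ and $G^{SE}$. The classical path-crossing argument gives

$$G\ \ge\ G^S+G^E-G^{SE}.$$

Two observations turn this into a left-tail bound.

1. The term $G^{SE}$ has a minus sign, so only its *right* tail matters. If the added weights are light enough, Rains' identity bounds that tail directly, once the extra row and column are regarded as part of the bulk.
2. Rains' identity bounds $G^S$ and $G^E$ from below only for slightly heavier added weights. But these passage times are *convex* in the boundary rate, so the lower bound can be extrapolated to the lighter weights.

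The proof never locates a geodesic or estimates the local regularity of the bulk passage time, and it uses neither RSK nor random matrices. No cited result is assumed.

Section 2 and the proof of (a) are known arguments, included for completeness. The idea of using a boundary on the far side of the rectangle comes from [CG]. The way we discard the west boundary in Step 3 is a variant of the first-step estimate in [EJS2, Proposition 3.4].

## 2. Rains' identity

The following lemma is due to Rains [R]. We prove it using the Burke property of [BCS] and the change of measure of [EJS1, Proposition 2.1].

**Lemma 2.** *Let $a_0,\dots,a_k$ and $b_0,\dots,b_l$ be real numbers such that $a_0$ and $b_0$ both lie in the open interval $(\max_{i\ge1}a_i,\ \min_{j\ge1}b_j)$. On $\{0,\dots,k\}\times\{0,\dots,l\}$, put weight $0$ at the origin and independent $\mathrm{Exp}(b_j-a_i)$ weights at the other sites $(i,j)$. Let $L(i,j)$ be the last-passage time from the origin to $(i,j)$. Then*

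$$\mathbb E\,e^{(b_0-a_0)L(k,l)}=\prod_{i=1}^k\frac{b_0-a_i}{a_0-a_i}\ \prod_{j=1}^l\frac{b_j-a_0}{b_j-b_0}.$$

*Proof.* Suppose first that $a_0=b_0=c$. We claim that along every down-right lattice path from $(0,l)$ to $(k,0)$, the increments of $L$ are independent, with

$$L(i,j)-L(i-1,j)\sim\mathrm{Exp}(c-a_i),\qquad L(i,j)-L(i,j-1)\sim\mathrm{Exp}(b_j-c).$$

This holds for the path along the axes. Every other path is reached by repeatedly replacing the bottom and left sides of a unit square by its top and right sides.

In one such move, let $I,J$ be the bottom and left increments, and let $\omega$ be the weight at the top right corner. This weight is independent of the increments on the current path, and its rate is the sum of the rates of $I$ and $J$. The top and right increments are

$$\omega+(I-J)_+\quad\text{and}\quad\omega+(J-I)_+ .$$

With $\min(I,J)$ in place of $\omega$, these expressions equal $I$ and $J$. By memorylessness, $\min(I,J)$ is independent of $I-J$ and has the law of $\omega$. So the move preserves the joint law of the increments, which proves the claim.

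In general, put $\lambda=b_0-a_0$. Write $L(k,l)=U+V$, where $U=L(0,l)$ is the total weight of column $0$ and $V$ is the sum of the increments along the top row. Tilting the measure by $e^{\lambda U}/\mathbb Ee^{\lambda U}$ changes the rates in column $0$ from $b_j-a_0$ to $b_j-b_0$. Under the tilted measure the claim applies with $c=b_0$, so $V$ is a sum of independent $\mathrm{Exp}(b_0-a_i)$ variables. Therefore

$$\mathbb Ee^{\lambda(U+V)}=\mathbb Ee^{\lambda U}\cdot\mathbb E_{\rm tilted}\,e^{\lambda V}=\prod_{j=1}^l\frac{b_j-a_0}{b_j-b_0}\ \prod_{i=1}^k\frac{b_0-a_i}{a_0-a_i}.\qquad\square$$

Return to the $m\times n$ rectangle, and take further independent Exp(1) variables $\xi_1,\dots,\xi_m$ and $\eta_1,\dots,\eta_n$.

- For $w>0$, put weight $\xi_i/w$ at $(i,0)$. Let $G^S(w)$ be the last-passage time from $(1,0)$ to $(m,n)$.
- For $z<1$, put weight $\eta_j/(1-z)$ at $(0,j)$. Let $G^W(z)$ be the last-passage time from $(0,1)$ to $(m,n)$.

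Clearly $G\le G^S(w)$. For every realization of the weights, $G^S(w)$ is a maximum of functions $c/w+d$ with $c\ge0$. It is therefore **convex** and nonincreasing in $w$.

Let $M(z)=m/z+n/(1-z)$. For $w,z\in(0,1)$, apply Lemma 2 with $b_0=w$, $a_0=z$, and all other $a_i=0$ and $b_j=1$:

$$\mathbb E\exp\big((w-z)\max\{G^S(w),G^W(z)\}\big)=\Big(\frac wz\Big)^m\Big(\frac{1-z}{1-w}\Big)^n=\exp\int_z^wM .$$

For $0<\alpha<\beta<1$, let $\overline M(\alpha,\beta)$ be the average of $M$ over $[\alpha,\beta]$. Markov's inequality, with $(w,z)=(\beta,\alpha)$ and then with $(w,z)=(\alpha,\beta)$, gives for $t\ge0$

$$\mathbb P\big(\max\{G^S(\beta),G^W(\alpha)\}\ge\overline M(\alpha,\beta)+t\big)\le e^{-(\beta-\alpha)t},\tag{2}$$

$$\mathbb P\big(\max\{G^S(\alpha),G^W(\beta)\}\le\overline M(\alpha,\beta)-t\big)\le e^{-(\beta-\alpha)t}.\tag{3}$$

Since $m=\gamma\zeta^2$ and $n=\gamma(1-\zeta)^2$, we have the exact formula

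$$M(z)-\gamma=\frac{\gamma\,(z-\zeta)^2}{z(1-z)}.\tag{4}$$

If $|z-\zeta|\le\kappa/2$, then $z\in(0,1)$ and $\kappa/2\le z(1-z)\le3\kappa/2$, because $z(1-z)$ is 1-Lipschitz on $[0,1]$. Hence

$$\tfrac23\sigma^3(z-\zeta)^2\le M(z)-\gamma\le2\sigma^3(z-\zeta)^2\qquad\text{for }|z-\zeta|\le\kappa/2.\tag{5}$$

## 3. Proof of Theorem 1

### The left tail (b)

Put $h=y^{1/3}/\sigma$ and $u=\sigma y^{2/3}$, so that

$$u=\sigma^3h^2,\qquad hu=y.$$

In Steps 1–3 we assume $h\le\kappa/8$, so that (5) holds whenever $|z-\zeta|\le4h$.

**Step 1: crossing.** Add a row $0$ and a column $m+1$ to the rectangle. The weights are independent, with the following rates.

| | columns $1,\dots,m$ | column $m+1$ |
|---|:---:|:---:|
| rows $1,\dots,n$ | $1$ | $1-\zeta+h$ |
| row $0$ | $\zeta+h$ | $2h$ |

We realize the weight at $(i,0)$, for $i\le m$, as $\xi_i/(\zeta+h)$. The last-passage time from $(1,0)$ to $(m,n)$ is then $G^S(\zeta+h)$. Let $G^E$ be the last-passage time from $(1,1)$ to $(m+1,n)$, and $G^{SE}$ the one from $(1,0)$ to $(m+1,n)$.

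A path from $(1,0)$ to $(m,n)$ and a path from $(1,1)$ to $(m+1,n)$ must share a site. Indeed, on the antidiagonal $i+j=d$, the difference of their first coordinates is $\ge0$ for $d=2$, is $\le0$ for $d=m+n$, and changes by at most one at each step.

Exchanging the parts after a shared site gives a path from $(1,1)$ to $(m,n)$ and a path from $(1,0)$ to $(m+1,n)$, with the same combined weight. Applying this to maximizing paths gives

$$G\ \ge\ G^S(\zeta+h)+G^E-G^{SE}.\tag{6}$$

**Step 2: $G^{SE}$ is not large.** The rates in the table have the form $b_j-a_i$, with column parameters $(0,\dots,0,\zeta-h)$ and row parameters $(\zeta+h,1,\dots,1)$.

Use this whole $(m+1)\times(n+1)$ array as the part $i,j\ge1$ in Lemma 2. Take $a_0=\zeta-h/2$ and $b_0=\zeta+h/2$, which both lie in $(\zeta-h,\zeta+h)$ as required. Then $G^{SE}\le L(m+1,n+1)$, and the special row and the special column each contribute a factor $3$ to the product. By (5),

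$$\mathbb Ee^{hG^{SE}}\le9\exp\int_{\zeta-h/2}^{\zeta+h/2}M\ \le\ 9e^{h\gamma+y/6}.$$

Markov's inequality gives

$$\mathbb P(G^{SE}\ge\gamma+u)\le9e^{-5y/6}.\tag{7}$$

**Step 3: $G^S$ and $G^E$ are not small.** Let $z_j=\zeta-jh$. The average of $\sigma^3(z-\zeta)^2$ over $[z_{j+1},z_j]$ is $(j^2+j+\frac13)u$. So (5) gives

$$\overline M(z_1,z_0)\le\gamma+\tfrac23u,\qquad \overline M(z_2,z_1)\ge\gamma+\tfrac{14}9u,\qquad \overline M(z_4,z_3)\le\gamma+\tfrac{74}3u .$$

Apply (2), (3) and (2), respectively, to these three intervals, with $t=u/3$. Outside an event of probability at most $3e^{-y/3}$,

$$G^W(z_1)<\gamma+u,\qquad \max\{G^S(z_2),G^W(z_1)\}>\gamma+u,\qquad G^S(z_3)<\gamma+25u .$$

The first two inequalities force $G^S(z_2)>\gamma+u$. Since $z_2=\frac34z_3+\frac14(\zeta+h)$, convexity then gives

$$G^S(\zeta+h)\ \ge\ 4G^S(z_2)-3G^S(z_3)\ >\ \gamma-71u .$$

We have shown that

$$\mathbb P\big(G^S(\zeta+h)\le\gamma-71u\big)\le3e^{-y/3}.\tag{8}$$

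The same bound holds for $G^E$. Indeed, the reflection $(i,j)\mapsto(n+1-j,\,m+1-i)$ turns $G^E$ into $G^S(\zeta'+h)$ for the $n\times m$ rectangle, which has $\zeta'=1-\zeta$ and the same $\gamma,\kappa,\sigma$.

Inserting these two bounds and (7) into (6) yields

$$\mathbb P(G\le\gamma-143u)\le(3+3+9)\,e^{-y/3}.$$

This proves (b) when $h\le\kappa/8$.

**Step 4: if $h>\kappa/8$, one path suffices.** In this case $u>\sigma^3\kappa^2/64=\sqrt{mn}/64$. The weight $\Sigma$ of any fixed path from $(1,1)$ to $(m,n)$ is a sum of $k=m+n-1$ independent Exp(1) variables. We have $G\ge\Sigma$ and

$$0<\gamma-k=2\sqrt{mn}+1\le3\sqrt{mn}<192u.$$

For $\theta\ge0$, $\mathbb Ee^{-\theta(\Sigma-k)}=(e^\theta/(1+\theta))^k\le e^{\gamma\theta^2/2}$. Taking $\theta=8u/\gamma$ gives

$$\mathbb P(G\le\gamma-200u)\le\mathbb P(\Sigma\le k-8u)\le e^{-32u^2/\gamma}\le e^{-4y},$$

because $u^2/\gamma=yh/\kappa>y/8$. This completes the proof of (b).

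### The right tail (a)

By symmetry we may assume $m\ge n$, so that $\zeta\ge\frac12$. Now put $h=\min\{y^{1/3}/\sigma,\frac14\}$. For $z\in[\zeta-h,\zeta]$ we have $z(1-z)\ge\frac\zeta2(1-\zeta)=\kappa/2$. Hence (4) gives

$$\overline M(\zeta-h,\zeta)\le\gamma+\tfrac23\sigma y^{2/3}.$$

Apply (2) to this interval with $t=y/(3h)\le\frac13\sigma y^{2/3}+\frac43y$. Since $G\le G^S(\zeta)$, this proves (a).

### The moments (c)

Let $\varphi(y)=200\sigma y^{2/3}+2y$, and let $Y=3\log16+3X$ with $X\sim\mathrm{Exp}(1)$. By (a) and (b),

$$\mathbb P\big(|G-\gamma|\ge\varphi(y)\big)\le\min\{1,16e^{-y/3}\}=\mathbb P(Y\ge y)\qquad\text{for all }y>0.$$

So $|G-\gamma|$ is stochastically dominated by $\varphi(Y)$. Since $\|X\|_p=\Gamma(p+1)^{1/p}\le p$, we have $\|Y\|_p\le12p$. By the inequalities of Minkowski and Jensen,

$$\|G-\gamma\|_p\le200\,\sigma(12p)^{2/3}+24p\le1100\,\sigma p^{2/3}+24p.\qquad\square$$

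## 4. Near-stationary boundary conditions

The corresponding upper bounds of [EGO] for the model with a boundary follow from the same estimates. In their notation, $G^S(w)$ is $\mathrm G^{w,\mathrm{hor}}$.

**Corollary 3.** *Let $y>0$ and $w\ge\zeta-\min\{y^{1/3}/\sigma,\ \kappa/4\}$. With probability at least $1-16e^{-y/3}$,*

$$\gamma-200\,\sigma y^{2/3}<G\le G^S(w)<\gamma+5\sigma y^{2/3}+2y/\kappa .$$

*Proof.* The first inequality is (b). Let $h=\min\{y^{1/3}/\sigma,\kappa/4\}$, so that $G^S(w)\le G^S(\zeta-h)$. By (5),

$$\overline M(\zeta-2h,\zeta-h)\le\gamma+\tfrac{14}3\sigma y^{2/3}.$$

Apply (2) to this interval with $t=y/(3h)\le\frac13\sigma y^{2/3}+\frac{4y}{3\kappa}$. $\square$

Now work in the cone, where (1) holds. The positive constants below depend only on $\delta$, and $\varepsilon$ is sufficiently small.

**Moments [EGO, Theorem 2.8].** Suppose that $w\ge\zeta-\varepsilon\min\{(p/N)^{1/3},1\}$. Then Corollary 3 applies for every $y\ge p$. Repeating the proof of (c), with $\max\{Y,p\}$ in place of $Y$ and $2y/\kappa$ in place of $2y$, gives

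$$\mathbb E|G^S(w)-\gamma|^p\le C^pp^{2p/3}\max\{p,N\}^{p/3}.$$

**Increments [EGO, Theorem 2.6].** Put $\rho=s^{1/2}N^{-1/3}$ and suppose that $w\ge\zeta-\varepsilon\min\{\rho,1\}$. Take $y=c\min\{s^{3/2},sN^{1/3}\}$, with $c$ small enough that $205\sigma y^{2/3}+2y/\kappa\le sN^{1/3}$. Corollary 3 applies because

$$(y/N)^{1/3}=c^{1/3}\min\{\rho,\rho^{2/3}\}\ge c^{1/3}\min\{\rho,1\}.$$

For $s\ge s_0$ the factor $16$ can be absorbed, and we obtain

$$\mathbb P\big(G^S(w)-G\ge sN^{1/3}\big)\le\exp\big(-c'\min\{s^{3/2},sN^{1/3}\}\big).$$

The statements for a vertical boundary follow by transposing the rectangle.
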